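\documentclass[11pt,letterpaper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathbb D_X}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sG}{\mathscr G}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Rpi}{\mathbf R\pi_*}
\newcommand{\DB}{\underline\Omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}

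\begin{document}

\title{A Short Proof of the Derived Symmetry for Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tighe states that the morphism $\mathbb D_X(\underline\Omega_X^{2n-1})\to\underline\Omega_X^{2n-1}$ induced by the symplectic form on a symplectic variety $X$ of dimension $2n$ is a quasi-isomorphism. We give a short proof, which treats all singular loci at once, by extending the inverse map from the regular locus. As a complement, we show that the morphism exists and is unique whether or not $X$ is terminal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal complex variety of dimension $d\ge 2$ with regular locus $U$, and let $\pi:\Xt\to X$ be a log-resolution with exceptional divisor $E$. In degree $d-1$, the Du Bois complex of $X$ and its Grothendieck dual are direct images of vector bundles:
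\[
B:=\DB_X^{d-1}\cong\Rpi\Omega_{\Xt}^{d-1}(\log E)(-E),\qquad
A:=\DD(\DB_X^{d-1})\cong\Rpi\Omega^1_{\Xt}(\log E).
\]
The general vanishing theorems treat these two complexes very differently. By Steenbrink vanishing \cite{Ste}, $B$ has cohomology only in degrees $0$ and $1$. For $A$, the local vanishing theorem of Kebekus and Schnell \cite{KS} removes the single degree $d-1$, provided the singularities are rational.

\subsection{The derived symmetry}
Suppose that $X$ is a \textit{symplectic variety} \cite{Bea}, so that $d=2n$ and $U$ carries a holomorphic symplectic form $\sigma$ which extends to a holomorphic form $\widetilde\sigma$ on $\Xt$. Over $U$, the two complexes are then identified by
\begin{equation}\label{eq:wedge}
\sigma^{n-1}\wedge(-):\Omega^1_U\xrightarrow{\sim}\Omega_U^{2n-1}.
\end{equation}
Tighe introduced a morphism $L_\sigma^{n-1}:A\to B$ extending \eqref{eq:wedge}, and his main theorem is that it is a quasi-isomorphism \cite[Theorem 1.1]{Tig}. We prove this in a form which does not depend on how the morphism is constructed.

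\begin{theorem}\label{thm:main}
Let $X$ be a symplectic variety of dimension $2n$. Every morphism
\[
\DD(\DB_X^{2n-1})\to\DB_X^{2n-1}
\]
which is an isomorphism over $U$ is a quasi-isomorphism. In particular, $L_\sigma^{n-1}$ is a quasi-isomorphism.
\end{theorem}

The proof rests on one observation. Since $A$ is dual to a complex in degrees $\le 1$, every coherent sheaf $\sG$ satisfies
\[
\Hom(\sG[-j],A)=0\qquad\text{if }\ \codim_X\Supp\sG\ge j+2.
\]
Taking $\sG=\sH^jA$ for $j\ge1$ shows that endomorphisms of $A$ and of $B$ are determined by their restrictions to $U$. Taking $\sG=\sH^1B$ and $j=2$ shows that the inverse over $U$ extends to a morphism $B\to A$. Both composites are the identity over $U$, and hence over $X$.

\subsection{Relation to earlier work}
The argument in \cite[\S 3]{Tig} first treats isolated singularities, where $\mathscr Ext$ spectral sequences are used to compute the duals of the truncations and of the cone of $L_\sigma^{n-1}$. It passes to general $X$ by means of an analytic product decomposition along every stratum, a K\"unneth formula, and an induction on the transversal slices. It also uses the extension theorem for differential forms of \cite{KS}. None of these steps is needed here.

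We keep from \cite{Tig} the two vanishing theorems above, Ischebeck's lemma, and the idea of dualizing a truncation triangle. We add a routine hyperplane section argument (Lemma \ref{lem:support}). From Kaledin's structure theory \cite{Kal} we need only that $X$ has quotient singularities outside codimension $4$.

The principle that bounds on supports allow one to recover a complex from an open set comes from the theory of perverse coherent sheaves \cite{AB}, \cite{Sch}, and is central to \cite{KS}. Xin \cite{Xin} applies it to the intersection Hodge module of a symplectic variety. He obtains the symplectic symmetry in every degree under a stronger support condition, which he verifies when symplectic resolutions exist \'etale locally. Proving a quasi-isomorphism by splitting a map and dualizing goes back to Kov\'acs \cite{Kov00}, and is the motivating example in \cite[\S 1.1]{Tig}.

\subsection{The non-terminal case and the intersection Hodge module}
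The proof of Theorem \ref{thm:main} is complete at the end of \S\ref{sec:proof}. Although \cite[Theorem 1.1]{Tig} is stated for all symplectic varieties, the construction of $L_\sigma^{n-1}$ in \cite[\S 3]{Tig} assumes that $X$ is terminal. We therefore add an independent construction in \S\ref{sec:IC}.

\begin{theorem}\label{thm:existence}
For every symplectic variety $X$ of dimension $2n$, there is exactly one morphism $L_\sigma^{n-1}:\DD(\DB_X^{2n-1})\to\DB_X^{2n-1}$ extending \eqref{eq:wedge}.
\end{theorem}

This complement uses the decomposition theorem. It also yields the symmetry of the intersection Hodge module from \cite[Theorem 1.5]{Tig}.

\section{Preliminaries}

\subsection{Notation}\label{subsec:notation}
Varieties may be complex algebraic or complex analytic. Throughout, $X$ is normal of dimension $d$, with singular locus $\Sigma$ and regular locus $\iota:U\hookrightarrow X$. We fix a resolution $\pi:\Xt\to X$, projective locally on $X$ and an isomorphism over $U$, such that $E=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is a simple normal crossing divisor. The empty set has infinite codimension.

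Unless stated otherwise, morphisms are taken in $D^b_{\mathrm{coh}}(X)$. We write $D^{\le k}$ and $D^{\ge k}$ for the complexes with cohomology in the indicated degrees, so that $\Hom(D^{\le k},D^{\ge k+1})=0$. The functor
\[
\DD(-)=\mathbf R\mathscr Hom_{\sO_X}(-,\omega_X^\bullet)[-d]
\]
is an anti-equivalence whose square is the identity, and it commutes with restriction to open sets. Ischebeck's lemma \cite[Tag 0A7U]{Stacks} says that, for a coherent sheaf $\sG$,
\begin{equation}\label{eq:ischebeck}
\DD(\sG)\in D^{\ge c}\qquad\text{if }\ \codim_X\Supp\sG\ge c.
\end{equation}

\subsection{The Du Bois complex}
Set
\[
A=A_X=\Rpi\Omega^1_{\Xt}(\log E),\qquad B=\Rpi\Omega_{\Xt}^{d-1}(\log E)(-E).
\]
The wedge product pairs these two vector bundles perfectly into $\omega_{\Xt}$, so Grothendieck duality gives $A\cong\DD(B)$. There is an exact triangle $B\to\DB_X^{d-1}\to\DB_\Sigma^{d-1}\xrightarrow{+1}$ \cite[\S 3.C]{Kov11}, whose last term vanishes because $\dim\Sigma\le d-2$. Thus $B\cong\DB_X^{d-1}$. For analytic $X$ this formula, which is independent of $\pi$, may be taken as the definition of $\DB_X^{d-1}$.

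\begin{theorem}\label{thm:vanishing}
The complexes $A$ and $B$ have the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{it:steenbrink} \cite[Theorem 2]{Ste} $B\in D^{\le1}$.
\item\label{it:quotient} \cite[Th\'eor\`eme 5.3]{DB} $\sH^1B$ vanishes on the locus where $X$ has finite quotient singularities.
\item\label{it:KS} \cite[Theorem 1.10]{KS} If $X$ has rational singularities and $d\ge2$, then $\sH^{d-1}A=0$.
\end{enumerate}
\end{theorem}

For \ref{it:steenbrink} in the analytic setting, see also Lemma \ref{lem:hodge}.

\subsection{Symplectic varieties}
We need two facts about the singularities.

\begin{theorem}\label{thm:symplectic}
A symplectic variety has rational singularities, and it has finite quotient singularities outside a closed subset of codimension at least $4$.
\end{theorem}

The first assertion is \cite[Proposition 1.3]{Bea}. The second follows from \cite[Theorem 2.3]{Kal}. Indeed, Kaledin's strata have even dimension, and along a stratum of codimension $2$ the variety is formally the product of a smooth germ and a rational double point. The same then holds analytically by \cite[Corollary 1.6]{Art}. For analytic varieties, see \cite[Theorem 3.4]{BL} and the accompanying discussion.

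\section{Local Vanishing and the Derived Symmetry}\label{sec:proof}

\subsection{Two consequences of the vanishing theorems}
We first apply local vanishing to general hyperplane sections.

\begin{lemma}\label{lem:support}
If $X$ has rational singularities, then $\codim_X\Supp\sH^jA\ge j+2$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Fix $j$ and induct on $d$. If $d\le j$, then $\sH^jA=0$ because the fibers of $\pi$ have dimension less than $d$. If $d=j+1$, then $\sH^jA=0$ by Theorem \ref{thm:vanishing}\ref{it:KS}.

Let $d\ge j+2$, and suppose that the support has a component $S$ of codimension at most $j+1$. Then $\dim S\ge1$, so after shrinking $X$ there is a function $t$ which is not constant on $S$. Subtracting a general value of $t|_S$, we may assume that $H=\{t=0\}$ meets $S$, and that $\Ht=\pi^*H$ is smooth and transverse to the strata of $E$. Pushing forward $0\to\sO_{\Xt}\xrightarrow{t}\sO_{\Xt}\to\sO_{\Ht}\to0$ gives $\Rpi\sO_{\Ht}=\sO_H$. So $H$ is normal with rational singularities, and $\Ht\to H$ is a resolution as in \S\ref{subsec:notation}. The exact sequences
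\begin{gather*}
0\to\Omega^1_{\Xt}(\log E)\xrightarrow{t}\Omega^1_{\Xt}(\log E)\to\Omega^1_{\Xt}(\log E)|_{\Ht}\to0,\\
0\to\sO_{\Ht}\xrightarrow{dt}\Omega^1_{\Xt}(\log E)|_{\Ht}\to\Omega^1_{\Ht}(\log E|_{\Ht})\to0
\end{gather*}
now give
\[
\sH^jA/t\,\sH^jA\hookrightarrow R^j\pi_*\bigl(\Omega^1_{\Xt}(\log E)|_{\Ht}\bigr)\cong\sH^jA_H.
\]
By Nakayama's lemma, $\Supp\sH^jA_H$ contains $S\cap H$, which has codimension at most $j+1$ in $H$. This contradicts the induction hypothesis.
\end{proof}

Next is the dual form of Steenbrink vanishing.

\begin{lemma}\label{lem:hom}
If $\sG$ is a coherent sheaf with $\codim_X\Supp\sG\ge j+2$, then $\Hom(\sG[-j],A)=0$.
\end{lemma}

\begin{proof}
By duality, this group is $\Hom(B,\DD(\sG)[j])$. We have $B\in D^{\le1}$ by Theorem \ref{thm:vanishing}\ref{it:steenbrink}, and $\DD(\sG)[j]\in D^{\ge2}$ by \eqref{eq:ischebeck}.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main}

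\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:symplectic}, $X$ has rational singularities.

\medskip
\noindent\textbf{Step 1}. \textit{An endomorphism of $A$ or of $B$ is determined by its restriction to $U$.}

The complex $\tau_{\ge1}A$ is an iterated extension of the complexes $(\sH^jA)[-j]$ with $j\ge1$. Lemmas \ref{lem:support} and \ref{lem:hom} therefore give $\Hom(\tau_{\ge1}A,A)=0$. By the triangle $\sH^0A\to A\to\tau_{\ge1}A\xrightarrow{+1}$, the map
\[
\Hom(A,A)\to\Hom(\sH^0A,A)=\Hom(\sH^0A,\sH^0A)
\]
is injective. Since $\sH^0A=\pi_*\Omega^1_{\Xt}(\log E)$ is torsion-free, the claim holds for $A$. Applying $\DD$ gives it for $B$.

\medskip
\noindent\textbf{Step 2}. \textit{Every morphism $\lambda:B|_U\to A|_U$ extends to a morphism $\Lambda:B\to A$.}

Put $Q=\sH^1B$. Its support has codimension at least $4$, by Theorems \ref{thm:vanishing}\ref{it:quotient} and \ref{thm:symplectic}. The truncation triangle of $B$ and its dual are
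\[
Q[-2]\to\sH^0B\to B\xrightarrow{+1},\qquad
A\to\DD(\sH^0B)\to\DD(Q)[2]\xrightarrow{+1}.
\]
As $\DD(Q)[2]\in D^{\ge2}$ by \eqref{eq:ischebeck}, the second triangle shows that $\sH^0A\cong\mathscr Hom(\sH^0B,\omega_X)$. This sheaf is reflexive, so $\lambda$ extends to a map $\sH^0B\to\sH^0A$. By the first triangle, the obstruction to extending the composite $\sH^0B\to\sH^0A\to A$ to $B$ lies in $\Hom(Q[-2],A)$. This group vanishes by Lemma \ref{lem:hom}.

\medskip
\noindent\textbf{Step 3}. Let $L:A\to B$ be an isomorphism over $U$. By Step 2, $(L|_U)^{-1}$ extends to a morphism $\Lambda:B\to A$. The composites $\Lambda L$ and $L\Lambda$ restrict to the identity on $U$. By Step 1, $\Lambda L=\mathrm{id}_A$ and $L\Lambda=\mathrm{id}_B$.
\end{proof}

\begin{remark}\label{rem:ambient}
Suppose that $X$ is closed in a smooth variety $W$. Push-forward to $W$ carries $\DD$ to $\mathbf R\mathscr Hom_{\sO_W}(-,\omega_W^\bullet)[-d]$. Hence Lemma \ref{lem:hom} and the three steps hold verbatim for morphisms in $D^b_{\mathrm{coh}}(W)$.
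\end{remark}

\section{The Intersection Hodge Module and the Non-Terminal Case}\label{sec:IC}

\subsection{Comparison with the Du Bois complex}\label{subsec:comparison}
We show that, for rational singularities, $B$ is a graded piece of the de Rham complex of the intersection Hodge module. We claim no novelty for this comparison; see \cite[\S\S 8--9]{KS} and \cite{PP} for results of this kind. The proof is included so as to cover analytic varieties as well, and it does not use \S\ref{sec:proof}.

We work locally, so that $X$ is closed in a smooth variety $W$ and $\pi$ is projective. For a complex $P$ of filtered right $\mathscr D_W$-modules, put
\[
G(P)=\gr^F_{1-d}\DR(P)[-1]=\bigl(\gr^FP\otimes^{\mathbf L}_{\gr^F\mathscr D_W}\sO_W\bigr)_{1-d}[-1].
\]
Let $E_i$ be the components of $E$, and give the complexes
\[
\Omega^\bullet_{\Xt}(\log E)(-E)[d]\to\Omega^\bullet_{\Xt}[d]\to\bigoplus_i\Omega^\bullet_{E_i}[d]
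\]
the filtration by degree of forms. They are the filtered de Rham complexes of shifted mixed Hodge modules \cite[3.11]{Sai90}. Passing to filtered $\mathscr D$-modules and taking direct images on $W$ \cite[\S\S 2.2--2.3]{Sai88}, we obtain morphisms $N'\to N\to N''$. Since $\gr^F\DR$ commutes with proper direct images, $G$ turns these into the first two maps of the exact triangle
\begin{equation}\label{eq:triangle}
B\to\Rpi\Omega_{\Xt}^{d-1}\to\bigoplus_i\Rpi\omega_{E_i}\xrightarrow{+1}.
\end{equation}
We use two results of Saito \cite[5.3.1]{Sai88}, \cite[2.14]{Sai90}; see also \cite[\S\S 4, 8]{KS}.
\begin{enumerate}[label=(\alph*)]
\item The complexes $N'$, $N$, $N''$ have regular holonomic cohomology and are \textit{strict}, meaning that $\sH^k\gr^F=\gr^F\sH^k$ for all $k$.
\item There is a decomposition $N\cong M\oplus R$, where the cohomology of $R$ is supported on $\Sigma$, and $M=\mathcal{IC}_X$ underlies the intersection Hodge module. The module $M$ has no nonzero submodule or quotient supported on $\Sigma$.
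\end{enumerate}

\begin{lemma}\label{lem:hodge}
Let $P$ be $N'$ or $M$. Then $G(P)\in D^{\le1}$. Moreover, $\sH^1G(w)=0$ for every morphism $w:P\to P'$ to a strict complex whose cohomology is supported on $\Sigma$.
\end{lemma}

\begin{proof}
We have $\sH^kP=0$ for $k>0$, and $\sH^0P$ has no nonzero quotient supported on $\Sigma$. For $M$ this is (b). For $N'$ it holds because $\DR(N')\cong\iota_!\mathbb C_U[d]$ lies in perverse degrees $\le0$ and, by adjunction, has no nonzero morphism to a complex supported on $\Sigma$. In particular $\sH^0w=0$.

By strictness, $\gr^FP\in D^{\le0}$ and $\sH^0\gr^Fw=0$, so $\gr^Fw$ factors through $\tau_{\le-1}\gr^FP'$. The derived tensor product preserves each $D^{\le k}$. Hence $G(P)\in D^{\le1}$, and $G(w)$ factors through an object of $D^{\le0}$.
\end{proof}

\begin{proposition}\label{prop:comparison}
If $X$ has rational singularities, then the composite $B\to G(N)\to G(M)$ is a quasi-isomorphism. In particular, $B\to\Rpi\Omega_{\Xt}^{d-1}$ has a left inverse in $D^b_{\mathrm{coh}}(W)$.
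\end{proposition}

\begin{proof}
Since $\pi_*\omega_{\Xt}=\omega_X$ is reflexive, it equals $\pi_*\omega_{\Xt}(E_i)$. Also $R^1\pi_*\omega_{\Xt}=0$ by Grauert--Riemenschneider vanishing. The adjunction sequence then gives $\pi_*\omega_{E_i}=0$, and \eqref{eq:triangle} yields
\[
\sH^0B=\sH^0G(N),\qquad\sH^1B=\ker\bigl(\sH^1G(N)\to\sH^1G(N'')\bigr).
\]
Now $G(N)=G(M)\oplus G(R)$, with $G(R)$ supported on $\Sigma$. As $\sH^0G(N)=\pi_*\Omega^{d-1}_{\Xt}$ is torsion-free on $X$, it equals $\sH^0G(M)$. Lemma \ref{lem:hodge} applied to $N'\to N\to R$ shows that $\sH^1B\subseteq\sH^1G(M)$. Applied to $M\to N\to N''$, it gives the opposite inclusion. Neither $B$ nor $G(M)$ has cohomology in any other degree.
\end{proof}

\begin{remark}
Proposition \ref{prop:comparison} gives a proof of Step 1 of \S\ref{subsec:main} which does not quote local vanishing. The Hodge filtration of $M$ begins with $F_{-d}M=\pi_*\omega_{\Xt}=\omega_X$, so
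\[
B\cong\bigl[\,\omega_X\otimes T_W\to F_{1-d}M/\omega_X\,\bigr]
\]
in degrees $0$ and $1$. The local cohomology sheaves $\sH^0_\Sigma\omega_X$ and $\sH^1_\Sigma\omega_X$ vanish by reflexivity, and $\sH^0_\Sigma M=0$ by (b). Hence $\sH^0_\Sigma(F_{1-d}M/\omega_X)=0$, and $\mathbf R\underline\Gamma_\Sigma B\in D^{\ge2}$. An endomorphism of $B$ which vanishes on $U$ factors through $\mathbf R\underline\Gamma_\Sigma B$, so it is zero because $B\in D^{\le1}$. The claim for $A$ follows by duality.
\end{remark}

\subsection{Construction of the morphism}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Step 2 of \S\ref{subsec:main}, the inverse of \eqref{eq:wedge} extends to a morphism $\Lambda:B\to A$ on all of $X$. By Step 1, any extension of \eqref{eq:wedge} is inverse to $\Lambda$, which proves uniqueness.

For existence, it suffices to show that $\Lambda$ is a quasi-isomorphism. This is local, so we may work in the setting of \S\ref{subsec:comparison}. Let $r:\Rpi\Omega_{\Xt}^{2n-1}\to B$ be the left inverse given by Proposition \ref{prop:comparison}. It is the identity over $U$, so the composite
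\[
A\xrightarrow{\ \text{dual of }r\ }\Rpi\Omega^1_{\Xt}\xrightarrow{\ \widetilde\sigma^{n-1}\wedge\ }\Rpi\Omega_{\Xt}^{2n-1}\xrightarrow{\ r\ }B
\]
is a morphism in $D^b_{\mathrm{coh}}(W)$ extending \eqref{eq:wedge}. By Step 1 and Remark \ref{rem:ambient}, it is inverse to $\Lambda$ in $D^b_{\mathrm{coh}}(W)$. Thus $\Lambda$ is a quasi-isomorphism, and we set $L_\sigma^{n-1}=\Lambda^{-1}$.
\end{proof}

We conclude by recovering two companion results, \cite[Theorems 3.8 and 1.5]{Tig}. Write $K_p=\gr^F_{-p}\DR(\mathcal{IC}_X)[p-2n]$, so that $K_p|_U=\Omega^p_U$.

\begin{corollary}
Let $X$ be a symplectic variety of dimension $2n$. Then $R^j\pi_*\Omega^1_{\Xt}(\log E)=0$ for $j\ge2$, and the morphism $K_1\to K_{2n-1}$ induced by $\sigma^{n-1}$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
The vanishing follows from $A\cong B\in D^{\le1}$. The second claim is local. Proposition \ref{prop:comparison} gives $K_{2n-1}=G(M)\cong B$, and the self-duality of the intersection Hodge module then gives $K_1\cong A$. The morphism restricts to \eqref{eq:wedge} on $U$, so Theorem \ref{thm:main} and Remark \ref{rem:ambient} apply.
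\end{proof}

\end{document}
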